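\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\nc}{\newcommand}
\nc{\Q}{\mathbf{Q}}
\nc{\Z}{\mathbf{Z}}
\nc{\A}{\mathbf{A}}
\nc{\Az}{\mathbf{A}_0}
\nc{\Ai}{\mathbf{A}_\infty}
\nc{\g}{\mathfrak{g}}
\nc{\Uq}{U_q(\g)}
\nc{\Um}{U_q^-(\g)}
\nc{\UA}{U_{\A}}
\nc{\al}{\alpha}
\nc{\la}{\lambda}
\nc{\vep}{\varepsilon}
\nc{\pa}{\partial}
\nc{\eit}{\tilde e_i}
\nc{\fit}{\tilde f_i}
\nc{\vla}{V(\la)}
\nc{\lla}{L(\la)}
\nc{\bla}{B(\la)}
\nc{\linf}{L(\infty)}
\nc{\binf}{B(\infty)}
\nc{\ze}{\{0\}}
\nc{\ovl}{\overline}
\nc{\wh}{\widehat}
\nc{\lan}{\langle}
\nc{\ran}{\rangle}
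\nc{\Ker}{\operatorname{Ker}}
\nc{\wt}{\operatorname{wt}}
\nc{\id}{\operatorname{id}}
\nc{\set}[2]{\left\{#1\,;\,#2\right\}}
\nc{\qb}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_i}

\begin{document}

\title[A Short Construction of Crystal Bases]
{A Short Construction of Crystal Bases for \\
Quantum Generalized Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the existence of crystal bases
and global bases for quantum generalized Kac-Moody algebras.
We first compare the left and right strings in $\Um$ by a computation
with polynomials in two commuting variables.
Next, we construct the crystal basis of $\Um$ by an induction on the
height. We then obtain the crystal basis of $\vla$ by adjoining one
imaginary simple root. Finally, we lift both to global bases.
Neither tensor products nor bilinear forms are used.
\end{abstract}

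\maketitle

\section*{{\bf Introduction}}

The {\it crystal bases} of Kashiwara \cite{Kas91} describe the negative
half $\Um$ of a quantum group and its integrable highest weight modules
$\vla$ in the limit $q=0$. They lift to the {\it global bases}, which
Lusztig found from another point of view and called the
{\it canonical bases} \cite{Lus93}.
For symmetrizable Kac-Moody algebras, Kashiwara proved their existence by
the {\it grand-loop argument}, an induction which treats $\Um$, all the
$\vla$ and all the tensor products $\vla\otimes V(\mu)$ at once.

The {\it generalized Kac-Moody algebras} of Borcherds \cite{B88} allow
imaginary simple roots, and their quantum deformations are due to Kang
\cite{Ka95}. In \cite[Theorems 7.1 and 9.1]{JKK}, Jeong, Kang and
Kashiwara established the existence of crystal bases and global bases for
these algebras. Their proof rests on a grand loop with fifteen statements.

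Recently, Han \cite{Han} gave a proof of the existence of crystal bases
without the grand loop, for Kac-Moody algebras of finite rank.
He stays inside $\Um$, decomposes it into {\it double strings} for left
and right multiplication by $f_i$, and uses the fact that left and right
Kashiwara operators with different indices commute.
(On the crystal itself, the interplay of the two families of operators
is well known; see \cite{KS97, JKKS}.)
His induction is closed by means of a bilinear form and an integral form
over $\Q(q)\cap\Z((q))$: at $q=0$, the norms of the double-string
components of a crystal vector are non-negative integers with sum $1$.
A second rank one computation, for tensor products of finite-dimensional
modules, then leads to $\vla$.

In this paper, we prove both theorems of Jeong, Kang and Kashiwara in
their full generality. We share the framework of \cite{Han}: for real
indices, Lemma \ref{lem:commute}, Lemma \ref{lem:double} and Proposition
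\ref{prop:rank one} below correspond to (3.13), Proposition 5.2 and
Proposition 4.1 there. We simplify the argument in three ways.
First, the induction needs no bilinear form and no integrality.
They are replaced by the observation that, at $q=0$, only the top of a
double string is killed by both raising operators. This also covers the
case $a_{ii}=0$, in which $f_i^n$ has norm $n!$ rather than $1$.
Second, the rank one rule is obtained by expanding a product of linear
forms or by evaluating it at finitely many points.
Third, no second rank one computation is needed, because $\vla$ is a
subquotient of the negative half for a matrix with one more index.
The last device is the {\it framing} familiar from quiver varieties; see
\cite{CB01} for the single extra vertex, and \cite{FLX, FH} for framings
in the theory of canonical bases.

Finally, we construct the global bases. As in \cite{Kas91, JKK}, we lift
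the crystal basis in each ideal $f_i\Um$ and show that the lifts agree.
We do so by comparing left and right lifts directly, so that this
induction also takes place inside $\Um$.
The results which we take for granted are the triangular decomposition
and the elementary facts on $\vla$ and $U_q(\mathfrak{sl}_2)$ stated in
Section \ref{sec:algebra}.

\medskip

\section{{\bf Quantum Generalized Kac-Moody Algebras}}\label{sec:algebra}

Let $I$ be a finite or countable set and let $A=(a_{ij})_{i,j\in I}$ be
an integer matrix such that
\begin{align}\label{eq:matrix}
a_{ii}\in\{2,0,-2,-4,\dotsc\},\qquad a_{ij}\le 0\ \ (i\ne j),\qquad
s_ia_{ij}=s_ja_{ji}
\end{align}
for some positive integers $s_i$. An index $i$ is {\it real} if
$a_{ii}=2$ and {\it imaginary} otherwise. We fix a Borcherds-Cartan datum
for $A$ as in \cite[\S 1]{JKK}, with weight lattice $P$, linearly
independent simple roots $\al_j$, and simple coroots $h_i$ satisfying
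$\lan h_i,\al_j\ran=a_{ij}$. Let $P^+$ be the set of $\la\in P$ with
$\lan h_i,\la\ran\ge0$ for all $i$. Put $q_i=q^{s_i}$ and
\[ [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad
[k]_i!=\prod_{s=1}^k[s]_i,\qquad
\qb nk=\prod_{s=1}^k\frac{[n-k+s]_i}{[s]_i}
\qquad(n\in\Z,\ k\ge0). \]
These are Laurent polynomials in $q$. For an element or an operator $T$
attached to the index $i$, we write $T^{(n)}=T^n/[n]_i!$ if $i$ is real,
$T^{(n)}=T^n$ if $i$ is imaginary, and $T^{(n)}=0$ if $n<0$.

The algebra $\Uq$ is generated over $\Q(q)$ by the elements $e_i$, $f_i$
and $q^h$. With $K_i=q^{s_ih_i}$, we have
\begin{align}\label{eq:ef}
K_if_j=q_i^{-a_{ij}}f_jK_i,\qquad
e_if_j-f_je_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{align}
The {\it triangular decomposition} \cite{BKM98, Ka95} states that
$\Uq\cong\Um\otimes U_q^0(\g)\otimes U_q^+(\g)$, where $U:=\Um$ is the
algebra with generators $f_i$ and defining relations
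\begin{align}\label{eq:serre}
\begin{aligned}
&\sum_{k=0}^{1-a_{ij}}(-1)^kf_i^{(1-a_{ij}-k)}f_jf_i^{(k)}=0
&&\mbox{if $i$ is real and $j\ne i$},\\
&f_if_j=f_jf_i&&\mbox{if }a_{ij}=0.
\end{aligned}
\end{align}
It is graded by $\wt f_i=-\al_i$, and the {\it height} of a monomial is
its number of factors. It has a $\Q(q)$-linear anti-involution $\star$
fixing every $f_i$. For an operator $T$ on $U$, we set
$T^\star=\star\circ T\circ\star$. Thus the operators $f_i$ and
$f_i^\star$ are the left and right multiplications by $f_i$.

By the triangular decomposition, for $v\in U$ there are unique
$v',v''\in U$ with $e_iv-ve_i=(K_iv''-K_i^{-1}v')/(q_i-q_i^{-1})$ in
$\Uq$. We set $\pa_iv=v'$; this is the operator $e_i'$ of
\cite{Kas91, JKK}. From now on, $K_i$ acts on a homogeneous $v\in U$ as
the scalar $q_i^{\lan h_i,\wt v\ran}$. By \eqref{eq:ef}, we have
$\pa_i(f_j)=\delta_{ij}$ and $\pa_i(uv)=\pa_i(u)v+K_i(u)\pa_i(v)$. Hence
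\begin{align}\label{eq:boson}
\begin{aligned}
\pa_if_j&=q_i^{-a_{ij}}f_j\pa_i+\delta_{ij},\qquad&
\pa_if_j^\star&=f_j^\star\pa_i+\delta_{ij}K_i,\\
\pa_i^\star f_j&=f_j\pa_i^\star+\delta_{ij}K_i,&
\pa_i\pa_j^\star&=\pa_j^\star\pa_i.
\end{aligned}
\end{align}
In the last identity, both sides delete an $f_i$ and an $f_j$ from a
monomial, and the coefficients agree because
$q_i^{a_{ij}}=q_j^{a_{ji}}$. We let $e_i$ act on $U$ by
\begin{align}\label{eq:verma}
e_i=\frac{\pa_i^\star-K_i^{-1}\pa_i}{q_i-q_i^{-1}}.
\end{align}
Then $e_i1=0$, and \eqref{eq:ef} holds by \eqref{eq:boson}.
This makes $U$ the Verma module with highest weight $0$.
Since every $e_j$ kills the vector $f_i$, the left ideal $Uf_i$ is a
submodule.

For $\la\in P^+$, let $\vla=Uv_\la$ be the irreducible highest weight
module with highest weight $\la$. We have
\begin{align}\label{eq:highest}
f_i^{\lan h_i,\la\ran+1}v_\la=0\quad
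\mbox{if $i$ is real or $\lan h_i,\la\ran=0$},
\end{align}
since the left-hand side is killed by every $e_j$.

For a real index $i$, we use two standard facts on a weight module over
the copy of $U_q(\mathfrak{sl}_2)$ generated by $e_i,f_i,K_i^{\pm1}$
(see \cite{Lus93}). If $e_i$ and $f_i$ are locally nilpotent, the module
is a direct sum of finite-dimensional irreducible modules. Moreover, every
weight vector $v$ satisfies
\begin{align}\label{eq:divided}
e_i^{(a)}f_i^{(c)}v=\sum_{s\ge0}\qb{a-c+\lan h_i,\wt v\ran}{s}
f_i^{(c-s)}e_i^{(a-s)}v.
\end{align}

\medskip

\section{{\bf Crystal Bases}}

For a weight vector $z$ with $m=\lan h_i,\wt z\ran$, we set
\[ d_i(z)=\begin{cases}\infty&\mbox{if $i$ is imaginary and $m>0$},\\
m&\mbox{otherwise}.\end{cases} \]
The definition of the Kashiwara operators depends on the following
well-known lemma.

\begin{lem}\label{lem:string}
Fix $i\in I$.
\begin{enumerate}
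\item If $z$ runs over a homogeneous basis of $\Ker\pa_i$, then the
vectors $f_i^{(n)}z$ $(n\ge0)$ form a basis of $U$.
\item Let $M$ be $\vla$ or $U/Uf_i$. If $z$ runs over a homogeneous
basis of $\Ker e_i\subset M$, then the vectors $f_i^{(n)}z$
$(0\le n\le d_i(z))$ form a basis of $M$, and $f_i^{(n)}z=0$ for
$n>d_i(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $z\in\Ker\pa_i$, we have
$\pa_if_i^nz=\bigl(\sum_{s=0}^{n-1}q_i^{-sa_{ii}}\bigr)f_i^{n-1}z$, so
$\pa_i^nf_i^nz$ is a non-zero multiple of $z$. Linear independence
follows by applying $\pa_i^n$ to a relation, with $n$ the largest exponent
in it. If $v$ is homogeneous and $\pa_i^{n+1}v=0$, then subtracting a
multiple of $f_i^n\pa_i^nv$ from $v$ leaves a vector killed by $\pa_i^n$.
Hence our vectors span $U$, by induction on $n$.

(b) In both cases, $M$ is generated over $U$ by a highest weight vector
$v_\la$ satisfying \eqref{eq:highest} for the given $i$, where $\la=0$ in
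the second case. If $i$ is real, \eqref{eq:serre} gives
$f_i^Nf_j\in Uf_i^{N+a_{ij}}$ for $j\ne i$ and $N\ge-a_{ij}$. Hence $f_i$
is locally nilpotent on $M$, and the theory of $U_q(\mathfrak{sl}_2)$
applies.

Let $i$ be imaginary. Every weight $\mu=\la-\sum_k\al_{j_k}$ of $M$
satisfies $\lan h_i,\mu\ran\ge0$. If equality holds, then $f_i$ kills
$v_\la$ and commutes with all the $f_{j_k}$, so that $M_{\mu-n\al_i}=0$
for all $n>0$. If $m=\lan h_i,\mu\ran>0$ and $z\in M_\mu\cap\Ker e_i$,
then $e_if_i^nz=\bigl(\sum_{s=0}^{n-1}[m-sa_{ii}]_i\bigr)f_i^{n-1}z$,
and for $n>0$ the coefficient is positive at $q=1$. So the argument of
(a) applies with $e_i$ in place of $\pa_i$.
\end{proof}

The {\it Kashiwara operators} on $U$ and on $\vla$ are given on these
bases by
\[ \eit(f_i^{(n)}z)=f_i^{(n-1)}z,\qquad \fit(f_i^{(n)}z)=f_i^{(n+1)}z. \]
On $U$, we have $\eit\fit=\id$ and $\fit U=f_iU$.
Let $\Az\subset\Q(q)$ be the ring of functions regular at $q=0$.

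\begin{defi}
Let $M$ be $U$ or $\vla$. A {\it crystal basis} of $M$ consists of a free
graded $\Az$-submodule $L$ spanning $M$ and a homogeneous $\Q$-basis $B$
of $L/qL$ with the following properties. The operators $\eit$, $\fit$
preserve $L$ and $B\cup\ze$, and for $b,b'\in B$ the equations
$\fit b=b'$ and $b=\eit b'$ are equivalent.
\end{defi}

For $M=U$, it follows from $\eit\fit=\id$ that $\fit B\subset B$.
We call the image of $v\in L$ in $L/qL$ the {\it residue} of $v$.

\begin{lem}\label{lem:commute}
If $i\ne j$, then $\eit$ and $\fit$ commute with $\tilde e_j^\star$ and
$\tilde f_j^\star$ on $U$.
\end{lem}
\begin{proof}
An operator which commutes with $f_i$ and $\pa_i$ preserves $\Ker\pa_i$,
and so commutes with $\eit$ and $\fit$. By \eqref{eq:boson}, this applies
to $f_j^\star$ and $\pa_j^\star$. Now apply the starred version of the
same remark to the operators $\eit$ and $\fit$.
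\end{proof}

\medskip

\section{{\bf Double Strings}}

In this section, we will find the substitute for Lemma \ref{lem:commute}
when $i=j$. Fix $i\in I$, and set
\[ H_i=\Ker\pa_i\cap\Ker\pa_i^\star,\qquad D=f_i-f_i^\star K_i. \]
For a homogeneous $u\in H_i$ and integers $n,l$ with
$0\le l\le\min(n,d_i(u))$, we define
\[ x_{n,l}(u)=f_i^{(n-l)}(D^\star)^{(l)}u,\qquad
y_{n,l}(u)=(f_i^\star)^{(n-l)}D^{(l)}u. \]
We often omit $u$. Note that $x_{0,0}=y_{0,0}=u$.

\begin{lem}\label{lem:double}
If $u$ runs over a homogeneous basis of $H_i$, then the $x_{n,l}(u)$ form
a basis of $U$, and so do the $y_{n,l}(u)$. We have $D^lu=0$ for
$l>d_i(u)$, and
\begin{align}\label{eq:action}
\begin{aligned}
\fit x_{n,l}&=x_{n+1,l},\qquad&\eit x_{n,l}&=x_{n-1,l},\\
\fit^\star y_{n,l}&=y_{n+1,l},&\eit^\star y_{n,l}&=y_{n-1,l},
\end{aligned}
\end{align}
where $x_{l-1,l}=y_{l-1,l}=0$.
\end{lem}
\begin{proof}
By the starred version of Lemma \ref{lem:string}(a), the projection
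$\Ker\pa_i^\star\to U/Uf_i$ is bijective. If $\pa_i^\star v=0$, then
$\pa_i^\star Dv=K_iv-K_iv=0$. Thus $D$ preserves $\Ker\pa_i^\star$, and it
corresponds to $f_i$ on $U/Uf_i$. By \eqref{eq:boson} and
\eqref{eq:verma}, $e_i$ also preserves $\Ker\pa_i^\star$, and its kernel
there is $H_i$. By Lemma \ref{lem:string}(b), the vectors $D^{(l)}u$ with
$l\le d_i(u)$ form a basis of $\Ker\pa_i^\star$, and the others vanish.
This gives the assertions on the $y_{n,l}$. Those on the $x_{n,l}$ follow
by applying $\star$.
\end{proof}

The two bases coincide at $q=0$:

\begin{prop}\label{prop:rank one}
Fix a non-zero homogeneous $u\in H_i$ and $n\ge0$, and set $d=d_i(u)$.
Then the families $\{x_{n,l}\}_l$ and $\{y_{n,l}\}_l$ span the same
$\Az$-module $S$, and
\[ x_{n,l}\equiv y_{n,l'}\mod qS\qquad\mbox{if }\ l+l'=\min(n,d). \]
\end{prop}
\begin{proof}
Put $t=q_i$ and $m=\lan h_i,\wt u\ran$. Let the polynomial ring
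$\Q(q)[X,Y]$ act on $U$ by $X=f_i$ and $Y=f_i^\star$. Then
$D^lu=\prod_{s=0}^{l-1}(X-t^{m-sa_{ii}}Y)u$, and hence
\[ y_{n,l}=p_l(X,Y)u,\quad x_{n,l}=p_l(Y,X)u,\quad\mbox{where}\quad
p_l=c_l\,Y^{n-l}\prod_{s=0}^{l-1}(X-t^{m-sa_{ii}}Y). \]
Here $c_l=1/([l]_i!\,[n-l]_i!)$ if $i$ is real, and $c_l=1$ otherwise.
If $m=0$, then $d=0$ and $Xu=Yu$, and the assertion is clear.
We assume $m>0$.

\smallskip
{\it Case $1$: $n\le d$.} Expand $p_l$ in the monomials
$X^{(l-k)}Y^{(n-l+k)}$ $(0\le k\le l)$. The coefficient for $k=0$ is $1$,
and the others lie in $q\Az$. This is obvious if $i$ is imaginary.
If $i$ is real, the $q$-binomial theorem gives the coefficient
\[ (-1)^kt^{k(m-l+1)}\qb{n-l+k}{k}\in t^{k(m-n+1)}\Az. \]
Hence both $\{p_l(X,Y)\}_l$ and $\{p_l(Y,X)\}_l$ are bases of
$\bigoplus_l\Az X^{(l)}Y^{(n-l)}$, and
$p_l(Y,X)\equiv X^{(n-l)}Y^{(l)}\equiv p_{n-l}(X,Y)$ modulo $q$.
Applying these polynomials to $u$ gives the assertion.

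\smallskip
{\it Case $2$: $n>d$.} Now $i$ is real, $d=m$, and
$\prod_{s=0}^m(X-t^{m-2s}Y)u=D^{m+1}u=0$. Therefore, for a homogeneous
polynomial $p$ of degree $n$, the vector $pu$ is a linear function of the
values of $p$ at the points
\[ \xi_j=(t^{m-j},t^j)\qquad(0\le j\le m). \]
At $\xi_j$, the factor $X-t^{m-2s}Y$ has the value
$t^{m-j}(1-t^{2(j-s)})$. So $p_l(\xi_j)=0$ for $j<l$. For $j\ge l$, we
get $p_l(\xi_j)\in t^\nu(1+q\Az)$ with
\[ \nu=\binom l2+\binom{n-l}2+(n-l)j+l(m-j)
=\gamma_j+(j-l)(j-l+n-m), \]
where $\gamma_j=\binom n2+j(m-j)$. Thus the map
$p\mapsto(t^{-\gamma_j}p(\xi_j))_{0\le j\le m}$ sends $p_l(X,Y)$ to the
$l$-th unit vector modulo $q\Az^{m+1}$. Exchanging $X$ and $Y$ exchanges
$\xi_j$ and $\xi_{m-j}$, and $\gamma_j=\gamma_{m-j}$. Hence $p_l(Y,X)$ is
sent to the $(m-l)$-th unit vector modulo $q\Az^{m+1}$.
In particular, both families are sent to bases of $\Az^{m+1}$, and the
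assertion follows.
\end{proof}

\medskip

\section{{\bf Existence of Crystal Bases}}\label{sec:existence}

Let $\linf$ be the $\Az$-span of the vectors
$\tilde f_{i_1}\dotsb\tilde f_{i_r}1\in U$ $(r\ge0)$, and let $\binf$ be
the set of their residues. For $\la\in P^+$, let $\lla$ be the $\Az$-span
of the vectors $\tilde f_{i_1}\dotsb\tilde f_{i_r}v_\la$, and let $\bla$
be the set of their non-zero residues. In this section, we will prove:

\begin{thm}\label{thm:crystal}\hfill
\begin{enumerate}
\item $(\lla,\bla)$ is a crystal basis of $\vla$ for every $\la\in P^+$.
\item $(\linf,\binf)$ is a crystal basis of $\Um$.
\end{enumerate}
\end{thm}

The following obvious criterion will be used three times.
\begin{align}\label{eq:separate}
\parbox{0.83\textwidth}{Suppose that each of several linear maps sends
those members of a family which it does not kill to a linearly independent
family. If no member is killed by all the maps, then the family is
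linearly independent.}
\end{align}

We begin with (b). Let $L$ be the $\Az$-span of the vectors obtained from
$1$ by applying the operators $\fit$ and $\fit^\star$ $(i\in I)$ in any
order, and let $B\subset L/qL$ be the set of their residues. Both are
stable under $\star$, so each statement about them has a starred version.
Since $\fit U=f_iU$, the module $L$ spans $U$. It is finitely generated in
each weight, and we apply Nakayama's Lemma one weight at a time.
A subscript $r$ denotes the part of height $r$.

\begin{prop}\label{prop:main}\hfill
\begin{enumerate}
\item Every $b\in B$ of positive height lies in $\tilde f_j^\star B$ for
some $j$.
\item For every $i$, we have $\eit L\subset L$ and
$\eit B\subset B\cup\ze$. If $b\in B$ and $\eit b\ne0$, then
$\fit\eit b=b$.
\item $B$ is a basis of $L/qL$.
\item For every $i$, there is a homogeneous basis $\mathcal H_i$ of $H_i$
such that the $y_{n,l}(u)$ $(u\in\mathcal H_i)$ form an $\Az$-basis of $L$
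whose set of residues is $B$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:rank one}, (d) implies the same statement for
the $x_{n,l}(u)$, height by height. We argue by induction on the height,
constructing $\mathcal H_i$ as we go. In height $0$, we take $u=1$.
Let $r>0$, and assume (a)--(d) in heights less than $r$.

For $i\in I$, let $S_i$ be the $\Az$-span of the $y_{n,l}(u)$ of height
$r$ with $n>0$. These involve only elements $u\in\mathcal H_i$ already
chosen, and the corresponding $x_{n,l}(u)$ form another basis of $S_i$.
By Lemma \ref{lem:double}, we have
\begin{align}\label{eq:split}
U_r=(H_i)_r\oplus\Q(q)S_i.
\end{align}
By \eqref{eq:action}, the operators $\fit$, $\fit^\star$ send $L_{r-1}$
into $S_i$, and $\eit$, $\eit^\star$ send $S_i$ into $L_{r-1}$.
In each congruence $x_{n,l}\equiv y_{n,l'}$ modulo $qS_i$ we have
$l+l'\le n$, so that $l<n$ or $l'<n$. Accordingly,
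$x_{n,l}=\fit x_{n-1,l}$ or $y_{n,l'}=\fit^\star y_{n-1,l'}$.
This has two consequences. By \eqref{eq:separate},
\begin{align}\label{eq:injective}
\mbox{no non-zero element of $S_i/qS_i$ is killed by both $\eit$ and
$\eit^\star$.}
\end{align}
By Nakayama's Lemma, $S_i=\fit L_{r-1}+\fit^\star L_{r-1}\subset L_r$,
and the residues in $L/qL$ of either basis of $S_i$ make up the set
$\fit B_{r-1}\cup\fit^\star B_{r-1}$.

\smallskip
(a) We may assume $b\in\fit B_{r-1}$. If $r=1$, we use
$\fit1=\fit^\star1$. Otherwise, $b=\fit\tilde f_j^\star b'$ with
$b'\in B_{r-2}$ by induction. If $j\ne i$, we apply Lemma
\ref{lem:commute}. If $j=i$, then $\fit^\star b'$ is the residue of some
$y_{n,l'}\equiv x_{n,l}$ with $l'<n$. Hence $b$ is the residue of
$x_{n+1,l}\equiv y_{n+1,l''}$ with $l''\le l'+1\le n$, and
$y_{n+1,l''}=\fit^\star y_{n,l''}$.

\smallskip
(b) By (a) and Nakayama's Lemma, $L_r=\sum_j\tilde f_j^\star L_{r-1}$.
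We have $\eit\tilde f_j^\star L_{r-1}=\tilde f_j^\star\eit L_{r-1}\subset L$
for $j\ne i$, and $\eit\fit^\star L_{r-1}\subset\eit S_i\subset L$.
Thus $\eit L_r\subset L$.
Now let $b=\tilde f_j^\star b'\in B_r$. If $j\ne i$, the assertions on $b$
follow from those on $b'$ by Lemma \ref{lem:commute}. If $j=i$, then $b$
is the residue of some $x_{n,l}\in S_i$, and they follow from
\eqref{eq:action}.

\smallskip
(c) The set $B_r$ spans $L_r/qL_r$ by definition. By the starred version
of (b), $\tilde e_j^\star$ sends the elements of $B_r$ which it does not
kill injectively into the basis $B_{r-1}$. By (a), no element of $B_r$ is
killed by all the $\tilde e_j^\star$. So \eqref{eq:separate} applies.

\smallskip
(d) Let $b\in B_r$ satisfy $\eit b=\eit^\star b=0$. Write a homogeneous
representative of $b$ as $u_b+v$ according to \eqref{eq:split}.
Since $\eit$ and $\eit^\star$ kill $u_b$, they send $v$ into $qL$.
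If $v\notin qS_i$, then $q^kv\in S_i\setminus qS_i$ for some $k\ge0$,
which contradicts \eqref{eq:injective}. Hence $v\in qS_i$, so $u_b$ lies
in $L$ and has residue $b$.

By (b), all the other elements of $B_r$ lie in
$\fit B_{r-1}\cup\fit^\star B_{r-1}$. Therefore the vectors $u_b$,
together with the basis $\{y_{n,l}(u)\}$ of $S_i$, have $B_r$ as their set
of residues, and they generate $L_r$ by Nakayama's Lemma. They are
linearly independent by (c) and \eqref{eq:split}. In particular, the $u_b$
form a basis of $(H_i)_r$, and we add them to $\mathcal H_i$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:crystal}(b)}]
By the starred version of Proposition \ref{prop:main}(a), every $b\in B$
is the residue of some $\tilde f_{i_1}\dotsb\tilde f_{i_r}1$. Hence
$L=\linf$ by Nakayama's Lemma, and $B=\binf$. The axioms follow from
Proposition \ref{prop:main}(b), (c) and $\eit\fit=\id$.
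\end{proof}

For $b\in B$, set $\vep_i(b)=\max\set{k}{\eit^{\,k}b\ne0}$ and
$\vep_i^\star(b)=\vep_i(b^\star)$. If $b$ is the residue of $x_{n,l}(u)$
with $u\in\mathcal H_i$, then \eqref{eq:action} and Proposition
\ref{prop:rank one} give
\begin{align}\label{eq:epsilon}
\vep_i(b)=n-l,\qquad\vep_i^\star(b)=l+\max(0,n-d_i(u)).
\end{align}
Together with Lemma \ref{lem:commute}, this yields
\begin{align}\label{eq:monotone}
\vep_j^\star(\fit b)\ge\vep_j^\star(b),\quad
\mbox{with equality if }j\ne i.
\end{align}

\smallskip

We now fix $\la\in P^+$ and adjoin a new index $\circ$ to $I$, with
\[ a_{i\circ}=-\lan h_i,\la\ran,\qquad a_{\circ i}=-s_i\lan h_i,\la\ran,
\qquad a_{\circ\circ}=0,\qquad s_\circ=1. \]
The enlarged matrix satisfies \eqref{eq:matrix}, so all the above applies
to its negative half $\wh U$. Let $\wh U^1$ be the span of the monomials
containing $f_\circ$ exactly once, and let $(\wh L^1,\wh B^1)$ be the
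corresponding part of the crystal basis of $\wh U$. The letter $i$ will
still denote an element of $I$.

Let $\Q(q)w$ be the trivial $\Uq$-module, and let $f_\circ$ act on
$\Q(q)w\oplus\vla$ by
\[ f_\circ w=v_\la,\qquad f_\circ\vla=0. \]
The relations \eqref{eq:serre} involving $f_\circ$ are trivially satisfied
on $\vla$, and on $w$ they reduce to \eqref{eq:highest}. So we obtain a
$\wh U$-module, and a surjective map
\[ \rho\colon\wh U^1\longrightarrow\vla,\qquad v\longmapsto vw, \]
which kills $\wh U^1f_i$. The relations \eqref{eq:ef} hold for $i\in I$
and $j\in I\cup\{\circ\}$ both on $\wh U$ and on this module. Since $1$
and $w$ are killed by $e_i$ and fixed by $K_i$, the map $\rho$ commutes
with $e_i$, $f_i$ and $K_i$.

\begin{lem}\label{lem:rho}
The module $L'=\rho(\wh L^1)$ is stable under $\eit$ and $\fit$.
For $b\in\wh B^1$, the induced map
$\ovl\rho\colon\wh L^1/q\wh L^1\to L'/qL'$ satisfies{\rm:}
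\begin{enumerate}
\item $\ovl\rho(b)=0$ if $\vep_i^\star(b)>0$,
\item $\eit\ovl\rho(b)=\ovl\rho(\eit b)$ if $\vep_i^\star(b)=0$,
\item $\fit\ovl\rho(b)=\ovl\rho(\fit b)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the basis $\{y_{n,l}(u)\}$ of $\wh L^1$ given by Proposition
\ref{prop:main}(d). For $l<n$, we have $\rho(y_{n,l}(u))=0$, which proves
(a). For $n\le d_i(u)$, we have $\rho(y_{n,n}(u))=f_i^{(n)}\rho(u)$.
Here $e_i\rho(u)=0$ by \eqref{eq:verma}, and $d_i(\rho(u))=d_i(u)$ unless
$\rho(u)=0$. Hence $L'$ is stable under $\eit$ and $\fit$.

If $\vep_i^\star(b)=0$, then by \eqref{eq:epsilon}, $b$ is the residue of
some $x_{n,0}(u)=f_i^{(n)}u$ with $n\le d_i(u)$. On this vector, $\rho$
commutes with $\eit$ and $\fit$. If $\vep_i^\star(b)>0$, both sides of (c)
vanish by (a) and \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:crystal}(a)}]
The module $L'$ is graded, finitely generated in each weight, and spans
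$\vla$. It contains $v_\la=\rho(f_\circ)$, and hence $\lla$. Set
\[ C=\set{b\in\wh B^1}{\vep_i^\star(b)=0\mbox{ for every }i\in I}. \]
Then $\ovl\rho$ kills $\wh B^1\setminus C$, and $\eit C\subset C\cup\ze$
by \eqref{eq:monotone}. For $b\in C$, the index $j$ in Proposition
\ref{prop:main}(a) must be $\circ$. So Lemma \ref{lem:commute} gives
\begin{align}\label{eq:word}
b=\tilde f_\circ^\star\tilde f_{i_1}\dotsb\tilde f_{i_r}1
=\tilde f_{i_1}\dotsb\tilde f_{i_r}f_\circ
\qquad\mbox{for some }i_1,\dotsc,i_r\in I.
\end{align}
By Lemma \ref{lem:rho}(c), $\ovl\rho$ sends any element of the form
\eqref{eq:word} to the residue of $\tilde f_{i_1}\dotsb\tilde f_{i_r}v_\la$.
Hence $L'=\lla$ by Nakayama's Lemma, and $\bla=\ovl\rho(C)\setminus\ze$.

We claim that the family $\{\ovl\rho(b)\}_{b\in C}$ is linearly
independent, and argue by induction on $r$ in \eqref{eq:word}.
For $r=0$, the claim says that $v_\la\notin q\lla$. Let $r>0$. We have
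$\eit\ovl\rho(b)=\ovl\rho(\eit b)$ for $b\in C$, and the non-zero
$\eit b$ are distinct elements of $C$ of smaller height. Since
$\tilde e_{i_1}b\ne0$, the claim follows from \eqref{eq:separate}.

Thus $\bla$ is a basis of $\lla/q\lla$, and $\ovl\rho\colon C\to\bla$ is
bijective. By Lemma \ref{lem:rho}, $\eit$ and $\fit$ preserve
$\bla\cup\ze$, and for $b,b'\in C$ we have
\[ \fit\ovl\rho(b)=\ovl\rho(b')\iff\fit b=b'\iff b=\eit b'
\iff\ovl\rho(b)=\eit\ovl\rho(b').\qedhere \]
\end{proof}

\begin{rem}\label{rem:pi}
The map $\pi_\la\colon U\to\vla$, $v\mapsto vv_\la$, is the restriction of
$\rho\circ\tilde f_\circ^\star$ to $U\subset\wh U$. By Lemma
\ref{lem:commute} and \eqref{eq:word}, $\tilde f_\circ^\star$ commutes
with $\eit$, $\fit$ and maps $\binf$ injectively onto a subset of
$\wh B^1$ containing $C$. So we also recover the usual compatibility of
the two crystals. Namely, $\pi_\la(\linf)=\lla$, the induced map
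$\ovl\pi_\la$ commutes with $\fit$, and it gives a bijection from
$\set{b\in\binf}{\ovl\pi_\la(b)\ne0}$ to $\bla$ which commutes with $\eit$.
\end{rem}

\medskip

\section{{\bf Existence of Global Bases}}

Let $\A=\Q[q,q^{-1}]$, and let $\Ai\subset\Q(q)$ be the ring of functions
regular at $q=\infty$. Let $\UA$ be the $\A$-subalgebra of $U$ generated
by the $f_i^{(n)}$, and set $\vla^{\A}=\UA v_\la$. The {\it bar involution}
of the ring $U$ fixes every $f_i$ and sends $q$ to $q^{-1}$. On $\vla$, it
is given by $\ovl{vv_\la}=\ovl vv_\la$. A triple consisting of an
$\A$-lattice, an $\Az$-lattice and an $\Ai$-lattice is {\it balanced} if a
$\Q$-basis of their intersection is a basis of each of the three lattices.

\begin{thm}\label{thm:global}\hfill
\begin{enumerate}
\item The triple $(\UA,\linf,\ovl{\linf})$ is balanced.
\item The triple $(\vla^{\A},\lla,\ovl{\lla})$ is balanced for every
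$\la\in P^+$.
\end{enumerate}
\end{thm}

For $i\in I$ and $n\ge0$, we set
\[ F_i^n=\sum_{k\ge n}f_i^{(k)}\UA,\qquad
R_i=(F_i^1)^\star=\sum_{k\ge1}\UA f_i^{(k)}. \]
The following lemma rests on an $\mathfrak{sl}_2$ identity of Kashiwara
\cite{Kas91}, whose proof we include.

\begin{lem}\label{lem:negative}
Let $i$ be real, and let $v\in\UA$ be homogeneous with
$\lan h_i,\wt v\ran=-p<0$. Then $v\in F_i^p+R_i$.
\end{lem}
\begin{proof}
For $N\gg0$, we have $f_i^{(N)}v\in Uf_i$ by Lemma \ref{lem:string}(b).
Apply $e_i^{(N)}$. Since $\qb{-p}{s}=(-1)^s\qb{s+p-1}{p-1}$, the formula
\eqref{eq:divided} gives
\[ \sum_{k\ge0}(-1)^k\qb{N-k+p-1}{p-1}f_i^{(k)}e_i^{(k)}v\equiv0
\mod Uf_i. \]
The left-hand side is a Laurent polynomial in $q_i^N$ whose coefficients
do not depend on $N$. Hence the congruence also holds for $N=0$, where the
binomial coefficient is $1$ for $k=0$ and $0$ for $0<k<p$.
By \eqref{eq:ef} and \eqref{eq:divided}, the operators $e_i^{(k)}$
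preserve $\UA$. Thus $v\in F_i^p+(Uf_i\cap\UA)$.

After applying $\star$, it remains to see that $f_iU\cap\UA\subset F_i^1$.
We have $\pa_if_i^{(n)}=q_i^{-2n}f_i^{(n)}\pa_i+q_i^{1-n}f_i^{(n-1)}$, so
$\pa_i$ preserves $\UA$. If $z=\sum_{n=1}^kf_i^{(n)}z_n\in\UA$ with
$\pa_iz_n=0$, then $z_k=q_i^{k(k-1)/2}\pa_i^kz\in\UA$. By induction on
$k$, all the $z_n$ lie in $\UA$.
\end{proof}

We continue to write $(L,B)$ for $(\linf,\binf)$. A {\it lift} of $b\in B$
is a homogeneous bar-invariant element of $\UA\cap L$ with residue $b$.
Lifts of distinct elements of $B$ form a part of an $\Az$-basis of $L$,
and $0$ is the only bar-invariant element of $\A\cap q\Az$. Therefore:
\begin{align}\label{eq:unique}
\parbox{0.83\textwidth}{An $\A$-linear combination of lifts of distinct
elements of $B$ vanishes if it is bar-invariant and lies in $qL$.}
\end{align}

\begin{prop}\label{prop:global}
There are lifts $G(b)$ $(b\in B)$ such that $G(b^\star)=G(b)^\star$ and
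\[ F_i^n=\bigoplus_{\vep_i(b)\ge n}\A G(b)
\qquad\mbox{for all $i\in I$ and $n\ge0$}. \]
\end{prop}
\begin{proof}
Set $G(1)=1$. Let $r>0$, and assume the assertion in heights less than
$r$. In what follows, $b$ and $b'$ denote elements of $B_r$.

\smallskip
{\it Step $1$.} Fix $i$. By descending induction on $n\ge1$, we construct
lifts $G_i(b)$ of the elements with $\vep_i(b)\ge n$ which span
$(F_i^n)_r$ over $\A$. There is nothing to do for $n>r$.
Let $\vep_i(b)=n$ and $b_0=\eit^{\,n}b$. The operators $f_i^{(n)}$ and
$\fit^{\,n}$ agree on $\Ker\pa_i$ and send $f_iU$ into $f_i^{n+1}U$. Hence
\[ f_i^{(n)}G(b_0)-\fit^{\,n}G(b_0)=\sum_{\vep_i(b')>n}c_{b'}G_i(b')
\qquad\mbox{with }c_{b'}\in\Q(q). \]
Let $c'_{b'}$ be the bar-invariant element of $\A$ which is congruent to
$c_{b'}$ modulo $q\Az$. Then
\[ G_i(b):=f_i^{(n)}G(b_0)-\sum_{\vep_i(b')>n}c'_{b'}G_i(b') \]
is congruent to $\fit^{\,n}G(b_0)$ modulo $qL$, so it is a lift of $b$.
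The $G(b_0)$ with $\vep_i(b_0)=0$ span $(\UA)_{r-n}$ modulo $F_i^1$, and
$f_i^{(n)}F_i^1\subset F_i^{n+1}$. Hence the new lifts span $(F_i^n)_r$
modulo $F_i^{n+1}$, as required.

Applying $\star$, we obtain lifts $G_j^\star(b):=G_j(b^\star)^\star$ of the
elements with $\vep_j^\star(b)>0$, and they span $(R_j)_r$.

\smallskip
{\it Step $2$.} Fix $i$ and $j$. We show that $G_i(b)=G_j^\star(b)$
whenever both are defined, by descending induction on $n=\vep_i(b)$.
With $b_0=\eit^{\,n}b$, we first claim that
\begin{align}\label{eq:claim}
f_i^{(n)}G(b_0)\in F_i^{n+1}+R_j.
\end{align}
If $\vep_j^\star(b_0)>0$, this holds because $G(b_0)\in R_j$.
Otherwise, $j=i$ by \eqref{eq:monotone}, and by \eqref{eq:epsilon}, $b_0$
is the residue of some $u\in\mathcal H_i$ with $n>d_i(u)$. If $i$ is
imaginary, this forces $\lan h_i,\wt b_0\ran=0$. Then $f_i$ commutes with
$G(b_0)$ by \eqref{eq:serre}, and \eqref{eq:claim} follows. If $i$ is
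real, then $\lan h_i,\wt b\ran=d_i(u)-2n\le-(n+1)$, and Lemma
\ref{lem:negative} gives \eqref{eq:claim}.

Hence $G_i(b)-G_j^\star(b)$ lies in $(F_i^{n+1}+R_j)_r$. By the induction
on $n$, this module is spanned by lifts of distinct elements of $B$.
So $G_i(b)=G_j^\star(b)$ by \eqref{eq:unique}.

\smallskip
{\it Step $3$.} By Proposition \ref{prop:main}(a) and its starred version,
for each $b$ at least one $G_i(b)$ and at least one $G_j^\star(b)$ are
defined. By Step 2, all of them are equal, and we call their common value
$G(b)$. Then $G(b^\star)=G(b)^\star$, and the formula for $F_i^n$ holds
in height $r$ for $n\ge1$. It also holds for $F_i^0=\UA$, because
$(\UA)_r=\sum_j(F_j^1)_r$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:global}}]
(a) The $G(b)$ form an $\A$-basis of $\UA$ and an $\Az$-basis of $L$.
Being bar-invariant, they also form an $\Ai$-basis of $\ovl L$.
Since $\A\cap\Az\cap\Ai=\Q$, the triple is balanced.

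(b) We apply Proposition \ref{prop:global} to $\wh U$ and use the notation
of Section \ref{sec:existence}. The map $\rho$ commutes with the bar
involutions and sends $\wh U_{\A}\cap\wh U^1$ onto $\vla^{\A}$, as one
sees on monomials in the divided powers. If $b\in\wh B^1\setminus C$, then
$G(b)\in\wh U^1f_i$ for some $i\in I$, and so $\rho(G(b))=0$.
Hence the bar-invariant vectors $\rho(G(b))$ $(b\in C)$ span $\vla^{\A}$
over $\A$. They form an $\Az$-basis of $\lla$, because $\ovl\rho$ maps $C$
bijectively onto $\bla$. We conclude as in (a).
\end{proof}

\begin{rem}
Theorems \ref{thm:crystal} and \ref{thm:global} extend at once to direct
sums of the modules $\vla$. By \cite[Theorem 3.7]{JKK}, these include all
the modules in the category $\mathcal O_{int}$. This semisimplicity
theorem was not used in the proofs above.
\end{rem}

\end{document}
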